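\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Com}{\mathbb{C}}
\newcommand{\Quat}{\mathbb{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\der}{\mathrm{d}}
\newcommand{\ee}{\mathsf{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\im}{Im}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title{\textbf{\LARGE Spectral stability of three-dimensional massless Dirac
operators beyond the Stein--Tomas exponent}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that the massless Dirac operator in three dimensions is spectrally stable
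under electric potentials for which the free Birman--Schwinger operator has no
uniform bound. Smallness in a scale-invariant $L^2L^\infty$ norm excludes all
eigenvalues. Smallness in $L^{15/7}\cap L^3$ excludes a given eigenvalue, and
potentials of any size in this space produce no singular continuous spectrum.
Both smallness criteria fail for Hermitian matrix potentials. We also construct
electric potentials with an embedded eigenvalue which are arbitrarily small
in $L^q$ for every $q>5/2$.
\begin{itemize}
\item[\textbf{Keywords:}] Dirac operator, absence of eigenvalues,
uniform resolvent estimate, interaction Morawetz estimate, bilinear restriction.
\item[\textbf{MSC (2020):}] 35P15, 35Q41, 42B10, 47A10, 81Q12.
\end{itemize}
\end{abstract}

%---------------------%
\section{Introduction}
%---------------------%

A massless particle of spin $\frac12$ in $\Real^3$ has the Hamiltonian
$$
  H_V := -i\,\alpha\cdot\nabla + V, \qquad V = v + W,
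$$
in $L^2(\Real^3;\Com^4)$. Here $\alpha_1,\alpha_2,\alpha_3$ are the Dirac matrices,
the \emph{real scalar} function $v$ is the electric potential, and $W$ is a
possibly non-Hermitian matrix. Throughout, $v$ and $|W|$ belong to $L^3(\Real^3)$.
Then $V$ is relatively compact, $H_V$ is closed on $H^1(\Real^3;\Com^4)$,
and its essential spectrum is $\Real$.

We ask how small $V$ must be for the spectrum to stay continuous.
After the one-dimensional work \cite{CLT}, Fanelli and Krej\v{c}i\v{r}\'ik
\cite{FK} proved, for any mass, that $\lambda$ is not an eigenvalue if
$\|V\|_3+|\Re\lambda|\,\|V\|_{3/2}$ is small. They pointed out that their method
does not seem to give a result uniform in $\lambda$. At fixed energy, the exponent
$3/2$ can be raised to the Stein--Tomas exponent $2$ \cite{C17,C20}.
For Schr\"odinger operators this is also the exponent in the theorems on the absence of
embedded eigenvalues \cite{KT} and of singular continuous spectrum \cite{IS},
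and it is optimal in the former even for real potentials \cite{IJ,FS}.
A uniform result was obtained by D'Ancona, Fanelli and Schiavone \cite{DFS}:
$H_V$ has no eigenvalues if
$$
  \|V\|_Y := \max_j \int_\Real \sup_{\hat x_j}|V| \,\der x_j
$$
is small, where $\hat x_j$ stands for the two variables other than $x_j$.
Criteria based on multipliers and virial identities can be found in \cite{ACM,CFP}.

The arguments of \cite{FK,C17,DFS} estimate the free resolvent and see only $|V|$.
Our aim is to show that the physical potential $v$ obeys much better criteria.
The first one involves the scale-invariant norm
$$
  \|v\|_X := \max_j \Big(\int_{\Real^2} \sup_{x_j}|v|^2 \,\der\hat x_j\Big)^{1/2}.
$$

\begin{Theorem}\label{Thm1}
There is an absolute constant $c>0$ such that, if
$$ \|v\|_X+\|W\|_Y<c, $$
then $H_v$ has purely absolutely continuous spectrum and $H_V$ is similar to $H_v$.
In particular, $\sigma(H_V)=\Real$ and $\sigma_\mathrm{p}(H_V)=\varnothing$.
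\end{Theorem}

One has $\|\cdot\|_3\le\|\cdot\|_X\le\|\cdot\|_Y$, the first bound being the
Loomis--Whitney inequality. For example, $\prod_j(1+|x_j|)^{-\beta}$ has finite
$Y$-norm only for $\beta>1$, but finite $X$-norm for all $\beta>1/2$.
No regularity of $v$ is assumed.

In the Lebesgue scale we pass the Stein--Tomas exponent.

\begin{Theorem}\label{Thm2}
There is an absolute constant $c>0$ such that, if $\lambda\in\Com$ and
$$
  \|v\|_3+\|W\|_3+|\Re\lambda|^{2/5}\,\|v\|_{15/7}+|\Re\lambda|\,\|W\|_{3/2}<c,
$$
then $\lambda\notin\sigma_\mathrm{p}(H_V)$.
\end{Theorem}

For the singular continuous spectrum, smallness can be dropped.

\begin{Theorem}\label{Thm3}
Let $v\in L^3(\Real^3)$ be real. If $v\in L^{15/7}(\Real^3)$, or if
$\|v1_{\{|x|>R\}}\|_X\to0$ as $R\to\infty$, then $\sigma_\mathrm{sc}(H_v)=\varnothing$.
\end{Theorem}

The last theorem limits what can be expected.

\begin{Theorem}\label{Thm4}
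For all large $N$ there is a continuous real scalar function $v_N$ such that
$1\in\sigma_\mathrm{p}(H_{v_N})$ and, with $C$ independent of $N$,
$$ |v_N(x)|\le \frac{C}{N+|x_1|+|x_2|+x_3^2}\,. $$
\end{Theorem}

Thus $\|v_N\|_q\to0$ for every $q>5/2$. In particular, a small $L^3$ norm does not
exclude eigenvalues even for electric potentials. Moreover,
$\sup_{x_j}|v_N|\to0$ in $L^s(\Real^2)$ for all $s>2$ and all $j$,
so the exponent $2$ in the definition of $X$ is optimal, even at fixed energy.

\begin{Remark}
Theorems \ref{Thm1} and \ref{Thm2} are false if $v$ may be a Hermitian matrix.
In the manner of \cite{IJ,FS,C20}, let
$\varphi:=(N^2+x_3^2+|\hat x_3|^4)^{-1}\cos x_3$ and $\psi:=(H_0+1)\varphi s$,
where $s$ is a unit spinor with $s^*\alpha_js=0$ for all $j$. Then
$|\psi|^2=\varphi^2+|\nabla\varphi|^2$, $(H_0-1)\psi=-(\Delta+1)\varphi\,s$,
and $\psi^*(H_0-1)\psi$ is real. Hence $H_V\psi=\psi$ for a Hermitian $V$ with
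$|V|\le C(N+|x_3|+|\hat x_3|^2)^{-1}$. As $N\to\infty$, this tends to zero in $X$
and in every $L^q$ with $q>2$.
\end{Remark}

\begin{Remark}
The critical Lebesgue exponent for electric potentials thus lies in $[15/7,5/2]$.
We have not determined it. Unlike \cite{FK}, we do not compute the constants,
and we need the mass to vanish.
\end{Remark}

The mechanism is that an electric potential cannot reverse a massless Dirac
particle, a fact well known in physics \cite{ANS}, while forward scattering
transfers no momentum. The force exerted by $v$ is therefore bounded by a null
form, and the force controls the flux of the solution through planes. It remains
to bound the null form for solutions of the \emph{perturbed} equation.
For Theorem \ref{Thm1} we prove a stationary counterpart of the interaction
Morawetz estimates of \cite{PV,CGT}, written in terms of the determinant of a
stress tensor as in \cite{Serre}. For Theorem \ref{Thm2} we use Tao's bilinear
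restriction theorem \cite{Tao}.

The stress tensor is introduced in Section \ref{Sec.stress}, and the null form is
estimated in Sections \ref{Sec.Mor} and \ref{Sec.res}. Section \ref{Sec.lin}
prepares the example. The theorems are proved in Section \ref{Sec.proof}.

%--------------------------%
\section{The stress tensor}\label{Sec.stress}
%--------------------------%

In Sections \ref{Sec.stress}--\ref{Sec.res}, $\psi\in H^1$ solves
\begin{equation}\label{eq}
  (H_v-z)\psi=f=w^{1/2}h, \qquad z=1+i\eps,\quad 0<|\eps|\le1,
\end{equation}
with $h\in L^2$ and a weight $w\ge0$. For a small $\eta$, we assume one of the following:
\begin{itemize}
\item[(A)] $\|v\|_X\le\eta$ and $\|w\|_Y\le1$;
\item[(B)] $\|v\|_3+\|v\|_{15/7}\le\eta$, and either $\|w\|_3+\|w\|_{3/2}\le1$
or $w=(2R)^{-1}1_{\{|x|<R\}}$ with $R\ge1$.
\end{itemize}
In all cases $\|v\|_3\le\eta$ and $\|w\|_3\le1$.
We regard $\Com^4$ as $\Real^8$ with $\langle a,b\rangle:=\Re(a^*b)$. Then
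$H_0=\Gamma_j\partial_j$, where the $\Gamma_j:=-i\alpha_j$ are skew-symmetric and
$\Gamma_j^2=-1$. We write $D:=-i\nabla$ and $\langle y\rangle:=(1+|y|^2)^{1/2}$.

Fix an even probability density $\mu_1$ which is comparable to $\langle y\rangle^{-8}$
and has Fourier support in the unit ball. (Convolve $\langle y\rangle^{-8}$ with the
square of a band-limited Schwartz function.) For $0<\delta\le1$ put
$$
  \mu:=\delta^3\mu_1(\delta\,\cdot), \qquad [a]:=(\mu*|a|^2)^{1/2}.
$$
Since $\mu(x+y)\le C\langle y\rangle^8\mu(x)$, we have
\begin{equation}\label{avg}
  [a](x+y)\le C\langle y\rangle^4[a](x), \qquad
  [b(D)a]\le C_b\,[a] \quad\mbox{for } b\in C_0^\infty,
\end{equation}
with constants independent of $\delta$. The number $\delta$ will be fixed in terms
of the cut-off functions below, before $\eta$ is chosen, and the constants
implied by $\lesssim$ may depend on it. We also have $\mu*\mu\lesssim\mu$, and
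$|\partial^\beta a|\lesssim[a]$ if $\hat a$ is supported in a fixed ball.
For functions of two variables we set
$[A](x)^2:=\iint|A(x+y,x+y')|^2\mu(y)\mu(y')\,\der y\,\der y'$.
The second bound in \eqref{avg} then holds for $b\in C_0^\infty(\Real^6)$.

Let $\chi\in C_0^\infty(\{\frac12<|\xi|<2\})$ be radial, $0\le\chi\le1$, with
$\chi=1$ on $\Sigma:=\{\frac34<|\xi|<\frac32\}$. Put
$$
  u:=\chi(D)\psi,\qquad \psi':=\psi-u,\qquad
  d:=(H_0-1)u=\chi(D)(f+i\eps\psi-v\psi).
$$
Let $P(a)_{jk}:=\mu*\langle\partial_ja,\partial_ka\rangle$ and
$Q(a,b)(x,x'):=\nabla a(x)\times\nabla b(x')$. Here values are multiplied by the real
tensor product, so that $Q_3(a,b)=\partial_1a\otimes\partial_2b-\partial_2a\otimes\partial_1b$.
Then
\begin{equation}\label{minor}
  [Q_3(a,b)]^2=P(a)_{11}P(b)_{22}+P(a)_{22}P(b)_{11}-2P(a)_{12}P(b)_{12}.
\end{equation}
Our null form is $g:=[Q(u,u)]$, and we abbreviate $\gamma:=g+[u][d]$.

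\begin{Lemma}[Null structure]\label{Lem.null}
\leavevmode
\begin{enumerate}
\item[\emph{(i)}]
$|\nabla_x\langle u(x+y),u(x+y')\rangle|
\lesssim\langle y\rangle^4\langle y'\rangle^4\gamma(x)$.
\item[\emph{(ii)}] Let $b,b_1,\dots,b_n\in C^\infty(\Real^6)$. If near each point of
$S^2\times S^2$ the symbol $b$ is a linear combination of the $b_i$ with smooth
coefficients, then
$$[b(D)(u\otimes u)]\lesssim\textstyle\sum_i[b_i(D)(u\otimes u)]+[u][d].$$
The same holds in one variable, with $[d]$ in place of $[u][d]$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(i) Fix $x$ and use orthonormal coordinates in which $P(u)(x)$ is diagonal with entries
$\lambda_1\ge\lambda_2\ge\lambda_3$. By \eqref{avg},
$[u]^2\lesssim[\nabla u]^2\le3\lambda_1$, and by \eqref{minor}, $g^2\ge\lambda_1\lambda_2$.
So $[u][\partial_ju]\lesssim g$ for $j=2,3$, which settles these two derivatives.
For the first one, insert
$$\partial_1u=-\Gamma_1u-\Gamma_1(d-\Gamma_2\partial_2u-\Gamma_3\partial_3u).$$
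The two terms containing $\Gamma_1u$ cancel because $\Gamma_1$ is skew-symmetric.

(ii) Use a partition of unity on the compact Fourier support of $u\otimes u$
and \eqref{avg}. Away from $S^2\times S^2$ one can divide by $|\xi|^2-1$ or
$|\xi'|^2-1$, and $(-\Delta-1)u=(H_0+1)d$.
\end{proof}

Everything will be measured by the finite quantity
\begin{equation}\label{K}
  K:=\|h\|_2^2+\|h\|_2\,\|w^{1/2}[u]\|_2+\|v[u]\|_2^2+\int|v|\,g .
\end{equation}
Write $a^\star:=\kappa*|a|$ with $\kappa(y):=|y|^{-2}\langle y\rangle^{-20}$, and set
$$ e_0:=(f+i\eps\psi-v\psi')^\star, \qquad e:=e_0+v^\star[u]. $$
Notice that $|b(D)d|\lesssim e$ for every $b\in C_0^\infty$.

\begin{Lemma}\label{Lem.basic}
One has
$$
  \|\psi'\|_{H^{1/2}}^2+|\eps|\,\|\psi\|_2^2+\|d\|_2^2+\|e\|_2^2
  +\int e_0[u]+\int(|v|+v^\star)\gamma\lesssim K.
$$
\end{Lemma}
\begin{proof}
The operator $(H_0-z)^{-1}(1-\chi(D))$ maps $H^{-1/2}\supset L^{3/2}+L^2$ to
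$H^{1/2}\subset L^3$ uniformly in $z$. Hence
$\|\psi'\|_{H^{1/2}}\lesssim\|h\|_2+\|vu\|_2+\eta\|\psi'\|_3$, and the last term is
absorbed. Next,
$|\eps|\|\psi\|_2^2\le|(\psi,f)|\le\|h\|_2(\|w^{1/2}u\|_2+\|\psi'\|_3)$.
The bounds on $e$ and $d$ follow from Young's inequality, as $\kappa\in L^1\cap L^{6/5}$,
and from \eqref{avg}. By \eqref{avg} again, the stars can be removed in the two integrals.
Finally,
$$
  \int\big(|f|+|\eps\psi|+|v\psi'|+|v|[d]\big)[u]
  \le\|h\|_2\|w^{1/2}[u]\|_2+|\eps|\|\psi\|_2^2+(\|\psi'\|_2+\|d\|_2)\|v[u]\|_2 .
  \qedhere
$$
\end{proof}

The next lemma is where $v$ must be scalar.

\begin{Lemma}[Momentum balance]\label{Lem.force}
Let $m\in C_0^\infty(\Sigma)$ be real and even, $U:=m(D)u$ and $\rho:=[U]^2$.
There are a matrix field $E$ and a vector field $G$ such that
$$
  \partial_jT_{jk}=G_k, \qquad T:=P(U)-\tfrac14(\Delta\rho)I+E,
$$
and, with $\|m\|$ denoting a fixed $C^n$ norm,
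$$
  |E|+\mu*\big(|U|\,|(\Delta+1)U|\big)\lesssim\|m\|\,\mu*(e\rho^{1/2}), \qquad
  |G|\lesssim\|m\|^2\,\mu*\big(e_0[u]+(|v|+v^\star)\gamma\big).
$$
In particular, $\|G\|_1\lesssim\|m\|^2K$. Both $T$ and $G$ are convolutions of $\mu$
with integrable functions.
\end{Lemma}
\begin{proof}
Let $F:=(H_0-1)U=m(D)d$ and $Z:=(\Delta+1)U=-(H_0+1)F$. Then
$|F|+|Z|\lesssim\|m\|e$ and $|F|\lesssim[U]$. Direct differentiation gives
\begin{align*}
  \partial_j\langle\partial_jU,\partial_kU\rangle-\tfrac14\partial_k\Delta|U|^2
  &=\langle Z,\partial_kU\rangle-\tfrac12\partial_k\langle U,Z\rangle,\\
  \langle Z,\partial_kU\rangle
  &=-2\langle F,\partial_kU\rangle-\partial_j\langle\Gamma_jF,\partial_kU\rangle
  -\tfrac12\partial_k|F|^2 .
\end{align*}
The divergences on the right go into $E$. In $\langle F,\partial_kU\rangle$,
the contribution of $f+i\eps\psi-v\psi'$ goes into $G$.
There remains $\langle m(D)(vu),\partial_kU\rangle$.
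Let $\check m$ be the real even kernel of $m(D)$, and put
$$
  \theta_y(x):=\langle u(x+y),\partial_kU(x)\rangle, \qquad
  b_y(x):=y\int_0^1v(x+sy)\,\der s .
$$
Since $v(x+y)=v(x)+\dive b_y(x)$ in the sense of distributions,
$$
  \langle m(D)(vu),\partial_kU\rangle=\tfrac12v\,\partial_k|U|^2
  +\dive\int\check m(y)\,b_y\theta_y\,\der y-\int\check m(y)\,b_y\cdot\nabla\theta_y\,\der y .
$$
Both $U$ and $\partial_kU$ are real superpositions of translates of $u$. By
Lemma \ref{Lem.null}(i), $|\nabla|U|^2|\lesssim\|m\|^2\gamma$ and
$|\nabla\theta_y|\lesssim\|m\|\langle y\rangle^4\gamma$. Also
$|\theta_y|\lesssim\langle y\rangle^4[u][U]$, and the substitution $y\mapsto y/s$ gives
$\int|\check m(y)|\langle y\rangle^4|b_y|\,\der y\lesssim\|m\|v^\star$.
So the middle term goes into $E$ and the other two into $G$. Now convolve with $\mu$.
\end{proof}

\begin{Lemma}[Flux]\label{Lem.flux}
If in addition $\xi_j\ne0$ on $\supp m$, and $\delta$ is small in terms of $m$, then
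$$ \Phi:=\sup_s\int_{x_j=s}\rho\lesssim K. $$
\end{Lemma}
\begin{proof}
Integrating $G_j$ over a half-space, we get $\int_{x_j=s}T_{jj}\le\|G\|_1$.
By \eqref{avg}, $P(U)_{jj}\ge c_m\rho$ with $c_m$ independent of $\delta$.
The Fourier support of $\rho$ lies in $\{|\xi|\le\delta\}$, so Bernstein's inequality
gives $|\int_{x_j=s}\Delta\rho|\le\delta^2\Phi$. By the Schwarz inequality,
\begin{equation}\label{Eplane}
  \int_{x_j=s}\mu*(e\rho^{1/2})\lesssim\|e\|_2\,\Phi^{1/2}.
\end{equation}
Hence $(c_m-\delta^2/4)\Phi\lesssim K+K^{1/2}\Phi^{1/2}$, and $\Phi$ is finite.
\end{proof}

For $j=1,2,3$ we fix real even $m_j,\tilde m_j\in C_0^\infty(\Sigma\cap\{\xi_j\ne0\})$
as follows: $m_j=1$ near $\{|\xi|=1,\,|\xi_j|\ge\frac1{10}\}$;
$|\xi_k|<1$ on $\supp m_j$ for $k\ne j$; and $\tilde m_j=1$ near $\supp m_j$.
We take $\delta$ so small that Lemma \ref{Lem.flux} applies to these six functions.
With $U_j:=m_j(D)u$, Lemma \ref{Lem.null}(ii) gives
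\begin{equation}\label{split}
  [u]\lesssim[U_1]+[U_2]+[U_3]+[d].
\end{equation}
Consequently, for every ball $B$ of radius $t\ge1$,
\begin{equation}\label{Morrey}
  \int_B\big([u]^2+|\psi|^2\big)\lesssim tK .
\end{equation}
The goal of the next two sections is to prove
\begin{equation}\label{goal}
  \|w^{1/2}[u]\|_2^2\lesssim K,\qquad \|v[u]\|_2^2\lesssim\eta^2K,\qquad
  \int|v|\,g\lesssim\eta K .
\end{equation}

%------------------------------%
\section{The Morawetz estimate}\label{Sec.Mor}
%------------------------------%

We start with an elementary div--curl inequality.

\begin{Lemma}\label{Lem.divcurl}
Let $a,b$ be vector fields on $\Real^2$, integrable with all their derivatives, and let
$\Phi(a):=\min_j\sup_s\int_{x_j=s}|a|+\|\dive a\|_1$. Then
$|\int(a_1b_2-a_2b_1)|\le2\,\Phi(a)\Phi(b)$.
\end{Lemma}
\begin{proof}
The flux of $a$ through any vertical ray is at most $\Phi(a)$. This is obvious if
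the minimum is attained at $j=1$, and otherwise it follows from the divergence
theorem on a quadrant. The same is true of $b$. Let $\mathcal I$ denote integration
in the second variable from $-\infty$ to $x_2$, and $\phi:=\mathcal Ia_1$. Then
$\nabla\phi=(\mathcal I\dive a-a_2,\,a_1)$, whence
$$
  \int(a_1b_2-a_2b_1)=-\int\phi\dive b
  -\int\dive a(x)\int_{x_2}^\infty b_1(x_1,s)\,\der s\,\der x . \qedhere
$$
\end{proof}

In this section a bar denotes integration over $x_3$. Let $P^{(l)}$ be the
$2\times2$ matrix obtained from $\sum_{j\ne l}P(U_j)$ by deleting row and column $l$.

\begin{Lemma}\label{Lem.Mor}
Under \emph{(A)}, one has $\int_{\Real^2}\det\overline{P^{(3)}}\lesssim K^2$.
\end{Lemma}
\begin{proof}
For $s\ge0$ and $j=1,2$, apply Lemma \ref{Lem.force} to $e^{-s(1-\xi_3^2)/2}m_j$.
Let $\mathbf U_s$ be the pair of resulting functions. Let $\rho_s,P_s,E_s,T_s$ be the
sums over $j$ of the corresponding quantities, with matrices restricted to their
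upper left $2\times2$ block. Thus $P_0=P^{(3)}$. Write $\rho:=\rho_0$ and
$\mathcal E:=\overline{\mu*(e\rho^{1/2})}$.
Since $1-\xi_3^2$ is bounded below near $\supp m_j$, there is $c_0>0$,
independent of $\delta$, such that
$$
  \rho_s+|P_s|+|\nabla\rho_s|+|\Delta\rho_s|\lesssim e^{-c_0s}\rho, \qquad
  |\bar E_s|\lesssim e^{-c_0s}\mathcal E .
$$
By Lemmas \ref{Lem.force} and \ref{Lem.flux} and by \eqref{Eplane}, each column of
$\bar T_s$ is a sum of two fields $a$ with $\Phi(a)\lesssim e^{-c_0s}K$.
Lemma \ref{Lem.divcurl} yields
\begin{equation}\label{detT}
  \Big|\int\det\bar T_s\Big|\lesssim e^{-2c_0s}K^2 .
\end{equation}

Next we show that the error terms obey
\begin{equation}\label{errors}
  \int(\mathcal E^2+\bar\rho\,\mathcal E)\lesssim K^2+K\|\nabla\bar\rho\|_2 .
\end{equation}
Lemma \ref{Lem.flux} and \eqref{avg} give $\|\bar\rho\|_\infty\lesssim K$, so
$\|\mathcal E\|_2^2\le\|e\|_2^2\|\bar\rho\|_\infty\lesssim K^2$.
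Since $\mu*\mu\lesssim\mu$, we have
$\int\bar\rho\,\mathcal E\lesssim\int_{\Real^3}\bar\rho\,e\,\rho^{1/2}$.
Put $\varsigma:=[\tilde m_1(D)u]^2+[\tilde m_2(D)u]^2$.
At a point of $S^2\times S^2$, either $\xi\times\xi'\ne0$, or
$m_j(\xi')=\tilde m_j(\xi)m_j(\xi')$ nearby. By Lemma \ref{Lem.null}(ii),
$[u]\rho^{1/2}\lesssim\gamma+(\varsigma\rho)^{1/2}$. Together with Lemma \ref{Lem.basic},
this gives
$$
  \int\bar\rho\,\mathcal E\lesssim K^2+\|v^\star\|_X\Big(\int\bar\varsigma\,\bar\rho^{\,3}\Big)^{1/2}.
$$
Each of the four terms of $\bar\rho+\bar\varsigma$ has integral $\lesssim K$ over all
lines parallel to one of the axes. On such a line we bound $\bar\rho^{\,3}$ by the
integral of $|\nabla(\bar\rho^{\,3})|$, and obtain
$$
  \int(\bar\rho+\bar\varsigma)\bar\rho^{\,3}\lesssim K\int\bar\rho^{\,2}|\nabla\bar\rho|
  \le K\|\bar\rho\|_4^2\|\nabla\bar\rho\|_2 .
$$
Hence $\|\bar\rho\|_4^2\lesssim K\|\nabla\bar\rho\|_2$, and then
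$\int\bar\varsigma\bar\rho^{\,3}\lesssim K^2\|\nabla\bar\rho\|_2^2$. This proves \eqref{errors}.

It remains to compute the determinant. We have
$-(\partial_1^2+\partial_2^2)=(1-D_3^2)-(\Delta+1)$ and
$2\partial_s\mathbf U_s=-(1-D_3^2)\mathbf U_s$. Therefore
$\tr\bar P_s=\frac12\Delta\bar\rho_s-\partial_s\bar\rho_s+O(e^{-c_0s}\mathcal E)$, and
$$
  \det\bar T_s=\det\bar P_s+\tfrac14\Delta\bar\rho_s\,\partial_s\bar\rho_s
  -\tfrac1{16}(\Delta\bar\rho_s)^2+O\big(e^{-2c_0s}(\mathcal E^2+\bar\rho\,\mathcal E)\big).
$$
Let $\mathcal N(s):=\|\nabla\bar\rho_s\|_2^2$. As
$\|\Delta\bar\rho_s\|_2^2\le\delta^2\mathcal N(s)$, \eqref{detT} and \eqref{errors} imply
$$
  \int\det\bar P_s-\tfrac18\mathcal N'(s)-\tfrac{\delta^2}{16}\mathcal N(s)
  \le Ce^{-2c_0s}\big(K^2+K\mathcal N(0)^{1/2}\big).
$$
We require $\delta^2<c_0$, which is our last condition on $\delta$. Multiply by
$e^{\delta^2s/2}$ and integrate over $s>0$. The terms with $\mathcal N$ form an exact
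derivative, and $\bar P_s\ge e^{-s}\bar P_0$ by Plancherel's theorem in $x_3$. Thus
$\int\det\bar P_0+\mathcal N(0)\lesssim K^2+K\mathcal N(0)^{1/2}$, and the claim follows.
\end{proof}

\begin{Proposition}\label{Prop.A}
Hypothesis \emph{(A)} implies \eqref{goal}.
\end{Proposition}
\begin{proof}
By Lemma \ref{Lem.flux} and \eqref{avg}, $[U_j]^2$ has integral $\lesssim K$ over the
planes $x_j=s$, and over the lines parallel to the $x_l$-axis for $l\neq j$. Moreover,
$\|[d]\|_3+\|[d]\|_6\lesssim\|d\|_2$. So \eqref{split} gives the first two bounds.

For the third one we claim that
\begin{equation}\label{gP}
  g\lesssim\textstyle\sum_l(\det P^{(l)})^{1/2}+[u][d].
\end{equation}
By \eqref{minor}, $2\det P^{(l)}=\sum_{j,k\ne l}[Q_l(U_j,U_k)]^2$. We apply
Lemma \ref{Lem.null}(ii) to the symbols $n_l\,m_j(\xi)m_k(\xi')$ with $j,k\ne l$,
where $n:=\xi\times\xi'$. At a point of $S^2\times S^2$, call the index $l$ polar if,
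for $\xi$ or for $\xi'$, both other coordinates have modulus less than $\frac1{10}$.
If $l$ is not polar, then $n_l$ is locally one of our symbols. If exactly one index
is polar, the corresponding component is a combination of the other two, because
$\xi\cdot n=\xi'\cdot n=0$. If two indices are polar, the third component of $n$
does not vanish. This proves \eqref{gP}.

The function $\sqrt{\det}$ is concave and homogeneous on non-negative $2\times2$
matrices. Hence
$$
  \int|v|(\det P^{(3)})^{1/2}\le\int_{\Real^2}\sup_{x_3}|v|\,
  \big(\det\overline{P^{(3)}}\big)^{1/2}\lesssim\eta K
$$
by Lemma \ref{Lem.Mor}, and likewise for $l=1,2$. Finally,
$\int|v|[u][d]\le\|v[u]\|_2\|d\|_2\lesssim\eta K$.
\end{proof}

%---------------------------------%
\section{The restriction estimate}\label{Sec.res}
%---------------------------------%

We use the Stein--Tomas bound $\|\hat a\|_{L^2(S^2)}\lesssim\|a\|_{4/3}$ and Tao's
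theorem \cite{Tao}, in the form given in \cite[Sec.~1.3]{Candy}.
Let $\phi_1,\phi_2$ be smooth functions on two planar discs, with uniformly negative
definite Hessians and with $|\nabla\phi_1(\zeta)-\nabla\phi_2(\zeta')|$ bounded below.
If $\hat f_1,\hat f_2$ are supported in the concentric discs of half the radius and
$5/3<p\le2$, then
\begin{equation}\label{Tao}
  \big\|e^{ix_3\phi_1(D_1,D_2)}f_1\;e^{ix_3\phi_2(D_1,D_2)}f_2\big\|_{L^p(\Real^3)}
  \le C\|f_1\|_2\|f_2\|_2 .
\end{equation}
The constant depends only on $p$, the radii, the two lower bounds, and bounds on
finitely many derivatives of the phases.

For $t\ge1$ put $\|a\|_{(t)}:=t^{-1/2}\|a\|_2+t^{1/2}\|(\Delta+1)a\|_2$.
For a ball $B$ of radius $t$, define $\|a\|_B$ in the same way with norms in $L^2(2B)$.

\begin{Lemma}\label{Lem.bil}
For $5/3<p\le2$ and $t,t'\ge1$,
$$
  \|a\|_{W^{1,4}}\lesssim\|a\|_{(t)},\qquad
  \|\nabla a\times\nabla b\|_p\lesssim\|a\|_{(t)}\|b\|_{(t')} .
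$$
Likewise, $\|a\|_{L^4(B)}\lesssim\|a\|_B$ and
$\|\nabla a\times\nabla b\|_{L^p(B)}\lesssim\|a\|_B\|b\|_B$.
\end{Lemma}
\begin{proof}
First let $a,b$ be the Fourier extensions of $L^2$ densities $f_1,f_2$ on spheres of
radii $r_1,r_2\in[\frac12,2]$. As in \cite{TVV}, take a Whitney decomposition of the
pairs of non-parallel directions. It consists of products $\tau\times\tau'$ of sets of
diameter $\ll\theta$ on which $|\omega\times\omega'|\approx\theta$, with $\theta$ dyadic.
Given $\tau,\tau'$, let the third axis bisect the smaller angle between $\tau$ and
$\pm\tau'$. With $\nabla':=(\partial_1,\partial_2)$, the corresponding pieces satisfy
$$
  |\nabla a_\tau\times\nabla b_{\tau'}|\lesssim
  |\nabla'a_\tau||\nabla b_{\tau'}|+|\nabla a_\tau||\nabla'b_{\tau'}| .
$$
Here $\nabla'$ multiplies the density by $O(\theta)$. On the right we may conjugate
$b_{\tau'}$, so that both caps lie in the upper hemisphere. Rescaling and \eqref{Tao},
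for the phases $\theta^{-2}\big(\sqrt{r_j^2-\theta^2|\zeta|^2}-r_j\big)$, bound the
$L^p$ norm by $C\theta^{3-4/p}\|f_1\|_{L^2(\tau)}\|f_2\|_{L^2(\tau')}$.
At each scale the sets $\tau$, and the sets $\tau'$, overlap boundedly. As $3-4/p>0$,
summation gives $\|\nabla a\times\nabla b\|_p\lesssim\|f_1\|_2\|f_2\|_2$.

In general, $\chi(D)a$ is an integral of such extensions over the radius, and
$\int_{1/2}^2\|\hat a\|_{L^2(rS^2)}\der r\lesssim\|a\|_{(t)}$ by the Schwarz inequality.
The rest satisfies $\|(1-\chi(D))a\|_{H^2}\lesssim\|a\|_{(t)}$, so its gradient is
controlled in $L^2\cap L^6$. The global bounds now follow from the Stein--Tomas and
H\"older inequalities. For the local ones, multiply by a cut-off and use
$\|\nabla a\|_{L^2(\frac32B)}\lesssim\|a\|_{L^2(2B)}+\|\Delta a\|_{L^2(2B)}$.
\end{proof}

\begin{Proposition}\label{Prop.B}
Hypothesis \emph{(B)} implies \eqref{goal}.
\end{Proposition}
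\begin{proof}
Normalise $K=1$. We shall prove that, uniformly in $y$,
\begin{equation}\label{Bgoal}
  \|u\|_r\lesssim1,\qquad \|\nabla u\times\nabla u(\cdot+y)\|_{15/8}\lesssim1,
  \qquad\mbox{where } r:=53/12 .
\end{equation}
This suffices. Indeed, $\|[u]\|_6\le\|u\|_6\lesssim\|u\|_r$, which together with
\eqref{Morrey} gives the first two bounds in \eqref{goal}. Since $Q(u,u)$ is
band-limited, Minkowski's inequality gives
$g(x)\lesssim\iint|Q(u,u)(x+y,x+y')|\langle y\rangle^{-4}\langle y'\rangle^{-4}\der y\,\der y'$.
So $\|g\|_{15/8}\lesssim1$, and the third bound follows by H\"older's inequality.

\emph{Step 1: decomposition.}
Let $\mathcal G(x)=e^{\pm i|x|-|\eps||x|}/(4\pi|x|)$ be the kernel of
$(-\Delta-z^2)^{-1}$. Then $u=u^\flat+u^\sharp$, where
$$
  u^\circ:=\mathcal G*S^\circ,\qquad S^\flat:=\chi(D)(H_0+z)f,\qquad
  S^\sharp:=-\chi(D)(H_0+z)(v\psi).
$$
Let $\phi$ be smooth, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$.
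For $t=1,2,4,\dots$ put $\mathcal G_{>t}:=(1-\phi(|x|/t))\mathcal G$ and
$\mathcal G_t:=\mathcal G_{>t/2}-\mathcal G_{>t}$, with $\mathcal G_{>1/2}:=\mathcal G$.
Define $u^\circ_t$ and $u^\circ_{>t}$ accordingly. Notice that
$u^\circ_{>t}=\Lambda_t*u^\circ$, where $\Lambda_t:=(-\Delta-z^2)\mathcal G_{>t}$.
Both $\Lambda_t$ and, for $t\ge2$, $t^{-1}\mathcal G_t$ have the form
$(t|x|)^{-1}e^{\pm i|x|}\beta(|x|/t)$, with $\beta$ supported in $[\frac12,2]$ and
uniformly smooth. Their Fourier transforms are therefore
\begin{equation}\label{FT}
  \frac{4\pi}{|\xi|}\int\beta(s)e^{\pm its}\sin(ts|\xi|)\,\der s
  =O\big((1+t\,||\xi|-1|)^{-10}\big).
\end{equation}
By Plancherel's theorem and the Stein--Tomas bound, for $t\ge2$,
\begin{equation}\label{Gt}
  \|\mathcal G_t*S\|_{(t)}\lesssim\min\big(\|S\|_{4/3},\,t^{1/2}\|S\|_2\big),\qquad
  \|\mathcal G_t*S\|_\infty\lesssim t^{-1}\sup_B\|S\|_{L^1(B)} .
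\end{equation}
Here and below, $B$ has radius $t$. For $t=1$ the bounds stated below follow from
Bernstein's inequality, since $S^\circ$ is band-limited.

\emph{Step 2: the source.} Put $R:=1$ in the first alternative of (B). Then
$$
  \|u_t^\flat\|_{(t)}\lesssim\min(t/R,1)^{1/2},\qquad
  \|u_t^\flat\|_\infty\lesssim\min(R/t,1)^{1/2}.
$$
In the first alternative this follows from \eqref{Gt} and $\|f\|_{6/5}\le1$.
In the second we use $\|f\|_2\le R^{-1/2}$, $\|f\|_1\lesssim R$, and \eqref{FT} with
the trace bound $\|\hat f\|_{L^2(sS^2)}\lesssim R^{1/2}\|f\|_2$. For $t\le R$ the
$L^\infty$ norm is bounded by the $L^4$ norm. By Lemma \ref{Lem.bil} and
interpolation, $\|u^\flat_t\|_s$ decays geometrically away from $t=R$ whenever
$4<s<\infty$. In the same way, interpolation between $L^p$ and $L^\infty$ makes the
$L^{15/8}$ norms of the null forms summable in both scales. Hence $u^\flat$ satisfies
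\eqref{Bgoal}.

The function $u^\flat$ is the $u$ of problem \eqref{eq} with $v=0$. The quantity \eqref{K}
of that problem obeys $K^\flat\lesssim1+(\|u^\flat\|_6^2+K^\flat)^{1/2}$, so
$K^\flat\lesssim1$. By \eqref{Morrey} for both problems,
$\|u^\sharp\|_{L^2(B)}\lesssim t^{1/2}$.

\emph{Step 3: the potential.} By the last bound and \eqref{FT},
\begin{equation}\label{loc1}
  \|u^\sharp_t\|_B+\|u^\sharp_{>t}\|_B\lesssim1 .
\end{equation}
By \eqref{Morrey},
$\|v\psi\|_{L^1(B)}\le\|v\|_{15/7}|B|^{1/30}\|\psi\|_{L^2(B)}\lesssim t^{3/5}$.
So \eqref{Gt} gives
\begin{equation}\label{loc2}
  \|u^\sharp_t\|_\infty+\|u^\sharp_{>t}\|_\infty\lesssim t^{-2/5},
\end{equation}
and the same holds for the gradients. Define $\ell$ by $1/\ell=7/15+1/r$. Then
$$
  \ell=\tfrac{795}{551}\in\big(\tfrac43,\tfrac53\big),\qquad
  \nu:=\tfrac32\ell-2=\tfrac{181}{1102}<\tfrac16 .
$$
Interpolation in \eqref{Gt} yields
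$\|u_t^\sharp\|_B\lesssim t^{3/2-2/\ell}\|S^\sharp\|_{L^\ell(4B)}$.
Also $\|S^\sharp\|_\ell\lesssim\|v\psi'\|_{6/5}+\|vu\|_\ell\lesssim1+\|u\|_r$.
Summing over a boundedly overlapping cover of $\Real^3$, we get
\begin{equation}\label{loc3}
  \textstyle\sum_B\|u_t^\sharp\|_B^\ell\lesssim t^\nu(1+\|u\|_r)^\ell .
\end{equation}
By \eqref{loc1}, the exponent on the left may be increased. Since
$\frac25(r-4)=\frac16$,
$$
  \|u_t^\sharp\|_r^r\lesssim\|u_t^\sharp\|_\infty^{r-4}\textstyle\sum_B\|u^\sharp_t\|_B^4
  \lesssim t^{\nu-1/6}(1+\|u\|_r)^\ell .
$$
Thus $\|u\|_r\lesssim(1+\|u\|_r)^{\ell/r}$, and so $\|u\|_r\lesssim1$.

\emph{Step 4: the null form.} Let $a:=u^\sharp$ and $b:=u^\sharp(\cdot+y)$. Write
$$
  \nabla a\times\nabla b=\textstyle\sum_t
  \big(\nabla a_t\times\nabla(b_t+b_{>t})+\nabla a_{>t}\times\nabla b_t\big)=:\sum_tq_t .
$$
Lemma \ref{Lem.bil}, \eqref{loc1} and \eqref{loc3} give $\|q_t\|_p^p\lesssim t^\nu$,
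while $\|q_t\|_\infty\lesssim t^{-4/5}$ by \eqref{loc2}. Because
$\frac45(\frac{15}8-\frac53)=\frac16>\nu$, the norms $\|q_t\|_{15/8}$ are summable
once $p$ is close to $5/3$.

Finally, consider the null form of translates of $u^\flat_t$ and $u^\sharp_{t'}$.
By \eqref{loc3}, $\|u^\sharp_{t'}\|_{(t')}\lesssim t'^{\,1/12}$. So this form has norm
$\lesssim t'^{\,1/12}$ in $L^p$, and $\lesssim\|u^\flat_t\|_s\,t'^{\,-2/5}$ in $L^s$.
We interpolate to $L^{15/8}$. As $(p,s)\to(\frac53,4)$, the weights tend to
$\frac{17}{21}$ and $\frac4{21}$. Since
$\frac{17}{21}\cdot\frac1{12}<\frac4{21}\cdot\frac25$, the sum over $t$ and $t'$ is
bounded. This proves \eqref{Bgoal}.
\end{proof}

%-------------------------------%
\section{The linearised current}\label{Sec.lin}
%-------------------------------%

This section is independent of the previous ones. The operator $H_0$ is unitarily
equivalent, by a constant matrix, to $\mathcal D\oplus(-\mathcal D)$. Here
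$\mathcal D:=\ee_j\partial_j$, $\ee_j:=-i\sigma_j$, and $\sigma_j$ are the Pauli matrices.
The real span of $1,\ee_1,\ee_2,\ee_3$ is the algebra $\Quat$ of quaternions, and $\im$
denotes the traceless part. For $\Psi:\Real^3\to\Quat$ put $J_j(\Psi):=\Psi^*\ee_j\Psi$. Then
\begin{equation}\label{divJ}
  \dive J(\Psi)=2\im(\Psi^*\mathcal D\Psi).
\end{equation}
So a nowhere vanishing $\Psi$ solves a Dirac equation with a real scalar potential
exactly when $\dive J(\Psi)=0$. This is the known link between spinors and
divergence-free frames; see for instance \cite{Lin}.

We perturb a periodic solution with zero mean current. Let
$$
  \omega_1:=(1,0,0),\quad\omega_2:=(0,1,0),\quad\omega_3:=(-\tfrac35,-\tfrac45,0),\qquad
  (a_1,a_2,a_3):=(\sqrt3,2,\sqrt5),
$$
so that $\sum a_k^2\omega_k=0$. Let $\theta_k$ be the polar angle of $\omega_k$,
$s_k:=2^{-1/2}(e^{-i\theta_k/2},e^{i\theta_k/2})^T$ and $t_k:=-\sigma_3s_k$.
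With $C_{kl}+iS_{kl}:=e^{i(\theta_l-\theta_k)/2}$,
\begin{equation}\label{spin}
  s_k^*s_l=t_k^*t_l=-s_k^*\sigma_3t_l=C_{kl},\qquad
  s_k^*\sigma_3s_l=t_k^*\sigma_3t_l=-s_k^*t_l=-iS_{kl}.
\end{equation}
Let $\Psi_0$ be the quaternion with columns
$$
  \psi_+:=\textstyle\sum_ka_ke^{i\omega_k\cdot x}s_k,\qquad
  \psi_-:=\sum_ka_ke^{-i\omega_k\cdot x}t_k .
$$
It is $10\pi\mathbb Z^3$-periodic, $\mathcal D\Psi_0=\Psi_0$, and
$\mathcal D(\ee_3\Psi_0)=-\ee_3\Psi_0$. The current $J(\Psi_0)$ has mean zero.
Moreover, $|\psi_+|\ge|t_1^*\psi_+|\ge2-\sqrt2$, so $\Psi_0$ never vanishes.
The derivative $L$ of $J$ at $\Psi_0$ and its adjoint are
$$
  (L\varphi)_j=2\im(\Psi_0^*\ee_j\varphi),\qquad L^*Z=-2\,\ee_j\Psi_0Z_j .
$$

\begin{Lemma}\label{Lem.Liouville}
Let $Z=(Z_1,Z_2,Z_3)$ be a smooth Bloch function with real quasi-momentum, whose
components are traceless complex $2\times2$ matrices. If $\curl Z=0$ and $L^*Z=0$,
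then $Z=0$.
\end{Lemma}
\begin{proof}
Write $Z_j=\partial_jq+c_j$, where $q$ is a traceless Bloch function and the $c_j$ are
traceless constants, which vanish unless $Z$ is periodic. Then
$(\mathcal D-1)(\Psi_0q)=-\ee_j\Psi_0c_j$. Take the Fourier coefficients at $\omega_k$
and $-\omega_k$, and multiply them on the left by $s_k^*$ and $t_k^*$ respectively.
This gives $\sum_j(\omega_k)_jc_j=0$ for all $k$, so $c_1=c_2=0$. Consequently,
$\Xi:=\Psi_0q-\frac12\ee_3\Psi_0c_3$ solves $\mathcal D\Xi=\Xi$. Its columns $\phi_\pm$
are thus finite sums of plane waves with frequencies in $S^2$. Write
$c_3=\left(\begin{smallmatrix}c&c'\\c''&-c\end{smallmatrix}\right)$.
The condition $\tr q=0$ becomes
\begin{equation}\label{trace}
  \psi_+^*\phi_++\psi_-^*\phi_-=\tfrac i2\big(c\,\psi_+^*\sigma_3\psi_+-c\,\psi_-^*\sigma_3\psi_-
  +c''\psi_+^*\sigma_3\psi_-+c'\psi_-^*\sigma_3\psi_+\big).
\end{equation}

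Let $\Omega:=\{\pm\omega_1,\pm\omega_2,\pm\omega_3\}$, and suppose that $\phi_+$ has a
frequency $\xi\notin\Omega$. For each $k$ it contributes to \eqref{trace} at the
frequency $\xi-\omega_k$. The contribution is non-zero, since the spinors of two plane
waves are orthogonal only for opposite frequencies. It can be cancelled only if
$|\xi-\omega_k+\omega|=1$ for some $\omega\in\Omega\setminus\{\omega_k\}$, that is, if
$(\xi-\omega_k)\cdot(\omega-\omega_k)=0$. Then $\omega\ne-\omega_k$, and $(\xi_1,\xi_2,0)$
lies on the open chord from $\omega_k$ to $-\omega$.
The points $\omega_k$ and $-\omega_k$ alternate around the circle. So these chords are the
sides of the hexagon $\Omega$ and of the triangle $\omega_1\omega_2\omega_3$.
They are pairwise disjoint, and none serves all three values of $k$, a contradiction.
The same argument applies to $\phi_-$. Hence
$$
  \phi_+=\textstyle\sum_ka_k(\beta_ke^{i\omega_k\cdot x}s_k+\gamma_ke^{-i\omega_k\cdot x}t_k),\qquad
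  \phi_-=\sum_ka_k(\gamma'_ke^{i\omega_k\cdot x}s_k+\beta'_ke^{-i\omega_k\cdot x}t_k).
$$
Now compare coefficients in \eqref{trace}, using \eqref{spin}. The frequencies
$\pm2\omega_k$ give $c'=c''=0$. The frequencies $\pm(\omega_k+\omega_l)$ with $k\neq l$
show that $\gamma_k$ and $\gamma_k'$ do not depend on $k$. The frequency
$\omega_l-\omega_k$ gives
$$ \beta_l+\beta_k'=c\,S_{kl}/C_{kl},\qquad k\ne l . $$
The quotient is antisymmetric, and equals $1,3,2$ for $(k,l)=(1,2),(2,3),(3,1)$.
Adding these three equations and subtracting the other three, we find $c=0$.
Then $\beta_k$ and $\beta_k'$ do not depend on $k$ either. So $c_3=0$ and $q$ is constant.
\end{proof}

For a weight with $0<\varpi(x)\le C_0\langle x-y\rangle^{10}\varpi(y)$, set
$\|Z\|_\varpi:=\sup_x\varpi(x)^{-1}\|Z\|_{H^3(B(x,1))}$.

\begin{Lemma}\label{Lem.inverse}
There is a linear operator $\mathcal R$, from $(\im\Quat)^3$-valued to $\Quat$-valued
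functions, such that $\dive L\mathcal RZ=\dive Z$ and
$\|\mathcal RZ\|_\varpi\le C\|Z\|_\varpi$, with $C$ depending only on $C_0$.
\end{Lemma}
\begin{proof}
The operator $A:=LL^*+\curl^2(1-\Delta)^{-1}$ is a non-negative periodic
pseudodifferential operator of order zero. It is elliptic: if $Z_j=\xi_jc$ with
$\xi\neq0$ and $L^*Z=0$, then $(\xi\cdot\ee)\Psi_0c=0$, so $c=0$. Its Floquet fibres
are therefore self-adjoint Fredholm operators, norm-continuous in the quasi-momentum.
They are injective by Lemma \ref{Lem.Liouville}. Hence $A$ is invertible on $L^2$.
All iterated commutators of $A$ with $x_j$ and $\partial_j$ are bounded, so the same is
true of $A^{-1}$. Thus $A^{-1}$, smoothly localised to unit balls around $x$ and $y$,
has norm $O(\langle x-y\rangle^{-n})$ on $H^3$ for every $n$. It is then bounded
for $\|\cdot\|_\varpi$. Put $\mathcal R:=L^*A^{-1}$. Then $L\mathcal RZ-Z$ is a curl.
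\end{proof}

%---------------%
\section{Proofs}\label{Sec.proof}
%---------------%

By \eqref{K} and Propositions \ref{Prop.A} and \ref{Prop.B},
$K\lesssim\|h\|_2^2+\|h\|_2K^{1/2}+\eta K$. For small $\eta$ we conclude that, under
(A) or (B),
\begin{equation}\label{final}
  K\lesssim\|h\|_2^2,\qquad
  \|w^{1/2}\psi\|_2\lesssim\|w^{1/2}[u]\|_2+\|\psi'\|_3\lesssim\|h\|_2 .
\end{equation}
This is a bound on the Birman--Schwinger operator
$\mathcal K_z:=w^{1/2}(H_v-z)^{-1}w^{1/2}$ of the perturbed Hamiltonian.

\begin{Corollary}\label{Corol}
There are absolute constants $\eta,C>0$ such that, for all $z\notin\Real$ and $w\ge0$:
\begin{enumerate}
\item[\emph{(i)}] if $\|v\|_X\le\eta$, then $\|\mathcal K_z\|\le C\|w\|_Y$;
\item[\emph{(ii)}] if $\|v\|_3+|\Re z|^{2/5}\|v\|_{15/7}\le\eta$, then
$\|\mathcal K_z\|\le C(\|w\|_3+|\Re z|\,\|w\|_{3/2})$.
\end{enumerate}
\end{Corollary}
\begin{proof}
If $|\Im z|\ge|\Re z|$, then $(H_0-z)^{-1}$ maps $\dot H^{-1/2}\supset L^{3/2}$ to
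$\dot H^{1/2}\subset L^3$ uniformly. As $\|v\|_3$ is small,
$\|\mathcal K_z\|\lesssim\|w\|_3$. Otherwise the substitution $x\mapsto x/\Re z$
reduces the claim to \eqref{final}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{Thm1} and \ref{Thm2}]
Let $w$ be the sum of $|W|$ and a small Gaussian.
In Theorem \ref{Thm1}, Corollary \ref{Corol}(i) gives $\|\mathcal K_z\|\le\frac12$
for all $z\notin\Real$. Thus $w^{1/2}$ is $H_v$-smooth, and since $w>0$, the spectrum
of $H_v$ is purely absolutely continuous. Kato's theorem \cite[Thm.~1.5]{Kato} states
that $H_v+B^*A$ is similar to $H_v$ if $A,B$ are $H_v$-smooth and
$\sup_z\|A(H_v-z)^{-1}B^*\|<1$. We apply it with $A=w^{1/2}$ and $B^*=Ww^{-1/2}$.

In Theorem \ref{Thm2}, Corollary \ref{Corol}(ii) gives $\|\mathcal K_z\|\le\frac12$
for non-real $z=\lambda+i\eps$. Hence also
$\|w^{1/2}(H_v-z)^{-1}\|^2\le|\Im z|^{-1}$. If $H_V\psi=\lambda\psi$, then
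$\psi=-(H_v-z)^{-1}(W\psi+i\eps\psi)$, so that
$$
  \|w^{1/2}\psi\|_2\le\tfrac12\|w^{1/2}\psi\|_2+|\eps|\,|\Im z|^{-1/2}\|\psi\|_2 .
$$
Letting $\eps\to0$, we obtain $\psi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm3}]
Fix a compactly supported $f_0\in L^2$ and a real $\lambda\ne0$. Let $z=\Re z+i\eps$
be non-real and close to $\lambda$, and let $\varphi$ be a multiple of
$(H_v-z)^{-1}f_0$. Put $M(R):=R^{-1}\int_{R<|x|<2R}|\varphi|^2$. We claim that
\begin{equation}\label{tail}
  M(16R)\le16^{-2}M(R)+C|\eps|\,\|\varphi\|_2^2\qquad\mbox{for }R\ge R_1,
\end{equation}
with $R_1$ and $C$ independent of $z$. By scaling, we may assume $\Re z=1$.

For large $R$, the function $\psi:=(1-\phi(|x|/R))\varphi$ solves \eqref{eq} with the
potential $v1_{\{|x|>R\}}$, with $w=(4R)^{-1}1_{\{|x|<2R\}}$, and with
$\|h\|_2^2\lesssim M(R)$. Hypothesis (A) or (B) holds with $\eta=\eta_R\to0$.
So $K\lesssim M(R)$ by \eqref{final}.
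Choose a smooth radial convex function $\Theta$ which vanishes for $|x|\le4$, has
positive definite Hessian for $16\le|x|\le32$, and equals $|x|-\mathrm{const}$ for
large $|x|$. Apply Lemma \ref{Lem.force} with $m=1$ near $S^2$, and test with the
gradient of $\Theta_R:=R\,\Theta(\cdot/R)$. This gives
$$
  \frac1R\int_{16R<|x|<32R}\tr P(U)\lesssim\int|\Delta^2\Theta_R|\,\rho
  +\int\frac{e\,[u]}{R+|x|}+\int_{|x|>4R}|G| .
$$
By \eqref{Morrey} and Lemma \ref{Lem.basic}, the first two integrals are
$\lesssim R^{-1/2}K$. In the bound for $G$, the terms containing $v$ contribute
$\lesssim\eta_RK$ by \eqref{goal}. The term $\eps\psi$ contributes
$\lesssim|\eps|\|\varphi\|_2^2$. The term $f$ contributes $\lesssim K/R$, because $f$
vanishes for $|x|>2R$ and $\mu*(\langle\cdot\rangle^4\kappa)$ has a finite first moment.
Since $|\psi|^2\lesssim\tr P(U)+[d]^2+|\psi'|^2$, we arrive at
$M(16R)\lesssim(\eta_R+R^{-1/2})M(R)+|\eps|\|\varphi\|_2^2$. This proves \eqref{tail}.

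Suppose that $|(f_0,(H_v-z_n)^{-1}f_0)|\to\infty$ for some $z_n\to\lambda$.
Normalise $\varphi_n:=c_n(H_v-z_n)^{-1}f_0$ in $L^2(\{|x|<32R_1\})$. Then $c_n\to0$ and
$|\eps_n|\|\varphi_n\|_2^2\le|c_n|\|f_0\|_2\to0$. Iterating \eqref{tail}, we get
$M(R)\le CR^{-2}+o(1)$ for all $R\ge R_1$. By ellipticity and Rellich's theorem,
a subsequence converges in $L^2_\mathrm{loc}$ to a non-zero solution of
$H_v\varphi=\lambda\varphi$ with $M(R)\le CR^{-2}$. This solution is square integrable,
so $\lambda$ is an eigenvalue.

Thus the closed set of real points near which $(f_0,(H_v-z)^{-1}f_0)$ is unbounded
is countable. Outside this set, the spectral measure of $f_0$ is absolutely continuous.
Since such $f_0$ are dense, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
Let $\tau:=(N^2+x_1^2+x_2^2+x_3^4)^{-1/2}$, $a:=\tau^2$, $b:=\tau^4$ and $\varpi:=\tau^5$.
Uniformly in $N\ge1$, the weight $\varpi$ is admissible in Lemma \ref{Lem.inverse}, and
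$|\partial^\beta\tau^k|\lesssim\tau^{k+\beta_1+\beta_2+\beta_3/2}$. The function
$$ \Psi_1:=a\Psi_0+\tfrac12(\partial_3a)\,\ee_3\Psi_0 $$
satisfies $(\mathcal D-1)\Psi_1=O(\tau^3)$, because the terms containing $\partial_3a$ cancel.

Write $O_\varpi$ for terms bounded in $\|\cdot\|_\varpi$ uniformly in $N$. Then
$J(\Psi_1)=bJ^0+(\partial_3b)J^1+O_\varpi$, where
$$
  J^0:=J(\Psi_0),\qquad J^1:=\tfrac14L(\ee_3\Psi_0)=\tfrac12(-J^0_2,J^0_1,0).
$$
Both are trigonometric polynomials of mean zero. By \eqref{divJ} and its
linearisation, $\dive J^0=0$ and $\dive J^1=-J^0_3$. Hence $J^0=\curl A^0$ with $A^0$
periodic of mean zero. With $n:=(0,0,1)$, the field $J^1-n\times A^0$ is
divergence-free and has mean zero, so it equals $\curl A^1$ with $A^1$ periodic. Therefore
$$ J(\Psi_1)=\curl\big(bA^0+(\partial_3b)A^1\big)+Z,\qquad Z=O_\varpi . $$

We look for $\Psi=\Psi_1+\varphi/a$. Then $J(\Psi)=J(\Psi_1)+L\varphi+\mathcal M(\varphi)$, where
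$$
  \mathcal M(\varphi)_j:=\frac{\partial_3a}{a}\im\big((\ee_3\Psi_0)^*\ee_j\varphi\big)
  +a^{-2}J_j(\varphi).
$$
The space $H^3$ is an algebra, $\partial_3a/a=O(N^{-1/2})$, and $a^{-2}\varpi\le1/N$.
So $\mathcal M$ has Lipschitz constant $O(N^{-1/2})$ on bounded sets for
$\|\cdot\|_\varpi$. For large $N$, the contraction principle gives a solution
$\varphi=O_\varpi$ of $\varphi=-\mathcal R(Z+\mathcal M(\varphi))$.
By Lemma \ref{Lem.inverse}, $\dive J(\Psi)=0$.

The function $\Psi=a(\Psi_0+O(N^{-1/2}))$ is of class $C^1$, never vanishes, and
belongs to $H^1$. By \eqref{divJ}, $v_N:=-\Psi^{-1}(\mathcal D-1)\Psi$ is a real scalar,
and $|v_N|\lesssim\tau$. The first column of $\Psi$ is an eigenfunction of
$\mathcal D+v_N$ with eigenvalue $1$.
\end{proof}

\end{document}
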